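\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{convention}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\title{Special multidegrees on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible components of a fine compactified Jacobian of a nodal curve are indexed by divisor classes on its dual graph. Baker conjectured that some class of degree $d$ has rank at least $r$ whenever the Brill--Noether number is non-negative. We obtain two partial results, valid in every rank. First, on any graph of genus $g$ without leaves, each effective divisor of degree $r$ is dominated, up to linear equivalence, by at least $\binom{2g-2}{d-2r}$ of the $\binom{2g-2}{d}$ subdivisors of degree $d\le g-1+r$ of the canonical divisor. In the Brill--Noether range this proportion exceeds $1/55$. Second, we prove the conjecture itself for graphs of hyperelliptic type. We do not settle the general case.
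\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Aim and motivation}

Let $X$ be a connected nodal curve with smooth components, let $G$ be its dual graph and let $g$ be the first Betti number of $G$. Melo--Rapagnetta--Viviani \cite[Thm. A]{MRV} show that the smooth locus of any fine compactified Jacobian of $X$ is a dense union of copies of the generalized Jacobian. Through the comparison with N\'eron models due to Kass and Raynaud (see \cite[\S 5.1]{MRV}), these copies are indexed, in degree $d$, by the set $\Pic^d(G)$ of divisor classes of degree $d$ on $G$.

It is natural to ask which components can receive limits of special line bundles. Baker's specialization lemma \cite{Bak} gives a necessary condition: the limit of a $g^r_d$ along a regular smoothing of $X$ lies in a component whose class has Baker--Norine rank at least $r$. Set
$$\rho:=g-(r+1)(g-d+r).$$
Baker conjectured \cite[Conj. 3.9(1)]{Bak} that $G$ has a divisor of degree $d$ and rank at least $r$ whenever $\rho\geq 0$ and $g-d+r\geq 0$.

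The analogue for metric graphs is a theorem \cite[Thm. 3.20]{Bak}, and Draisma--Vargas \cite{DV} gave a combinatorial proof of it in rank one. The difficulty is to place the divisor on the vertices. Caporaso \cite{Cap} proposed to do this by degeneration, but that argument has a gap, analyzed by Christ--Ma \cite{CM}. Baker also conjectured \cite[Conj. 3.14]{Bak} that the least degree of a divisor of rank $r$ is the same on $G$, on its uniform subdivisions and on its metric graph. This would imply the first conjecture, but it was disproved by van Dobben de Bruyn--Smit--van der Wegen \cite{DSW}. Among the positive results, we mention those of Atanasov--Ranganathan \cite{AR} in genus at most five, of Cools--Draisma \cite{CD} on the gonality of cactus graphs, and of Manjunath \cite{Man1,Man2} on real divisors and on approximate existence for certain families of graphs.

We have not been able to prove Baker's conjecture. We prove a weaker form of it for all graphs, and the exact form for one minor-closed class.

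\subsection*{Our results}

We say that a divisor $D$ \emph{dominates} a divisor $E$ if $D-E$ is linearly equivalent to an effective divisor. So $D$ has rank at least $r$ exactly when it dominates every effective divisor of degree $r$.

Contracting a leaf changes neither divisor classes nor ranks, so we may assume that $G$ has no leaves. Its canonical divisor is then effective, and we write it as
$$K_G=\sum_{v}(\val(v)-2)\,v=p_1+\cdots+p_{2g-2},$$
where vertices may be repeated. For $S\subseteq\{1,\ldots,2g-2\}$ we put $D_S:=\sum_{i\in S}p_i$.

\begin{thmA}
Let $G$ be a graph of genus $g\geq 2$ without leaves and let $E$ be an effective divisor of degree $r\geq 1$ on $G$. If $2r\leq d\leq g-1+r$, then there are at least
$$\binom{2g-2}{d-2r}$$
subsets $S$ of cardinality $d$ such that $D_S$ dominates $E$.
\end{thmA}

The bound depends only on the genus and on the Clifford index $d-2r$. In particular it is unchanged when the edges of $G$ are subdivided arbitrarily, even if $E$ is placed on the new vertices, where no $D_S$ is supported.

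The proof runs the greedy borrowing algorithm (see \cite[\S 5]{BN}), but looks at an index of $S$ only when it is needed. The answers then form a lattice path, which stays below height $2r$ if the algorithm fails. The estimate behind this adapts the last-firing argument of Bj\"orner--Lov\'asz--Shor \cite{BLS}.

The Brill--Noether number appears when the bound is compared with $\binom{2g-2}{d}$. We omit the cases $r=0$ and $g-d+r\leq 1$, in which Baker's conjecture follows from Riemann--Roch.

\begin{thmB}
Let $G$ be a graph of genus $g$ with $n$ vertices. Assume that $r\geq 1$, that $t:=g-d+r-1\geq 1$ and that $\rho\geq 0$. Put
$$\pi:=\exp\left(-\frac{4rt}{rt+\rho+1}\right)>\frac1{55}.$$
\begin{enumerate}[(i)]
\item For any probability measure on the effective divisors of degree $r$, some divisor of degree $d$ on $G$ dominates a set of measure at least $\pi$.
\item There is a list of at most $55\,r\log n+1$ divisors of degree $d$ on $G$ such that each effective divisor of degree $r$ is dominated by a member of the list.
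\end{enumerate}
\end{thmB}

Note that $\pi$ tends to $1$ when $(r+1)(g-d+r)/g$ tends to $0$. Baker's conjecture asks for a list of length one in (ii). On a smooth curve $C$, any finite list as in (ii) must contain a $g^r_d$, because $\mathrm{Sym}^rC$ is irreducible. This implication fails on graphs, which is why Theorem B is weaker than the conjecture.

For the exact statement, denote by $L_3$ the triangle with all three edges doubled. A graph is of \emph{hyperelliptic type} if it has neither $K_4$ nor $L_3$ as a minor. The name comes from the work of Corey \cite{Cor}, and such graphs need not be hyperelliptic. The class contains all cactus graphs and all subdivisions of ladders, fans and banana graphs.

\begin{thmC}
Let $G$ be a graph of hyperelliptic type and let $\Gamma$ be its metric graph.
\begin{enumerate}[(i)]
\item For every divisor $D$ on $\Gamma$ there is a divisor $D'$ on $G$, of the same degree, such that $r_G(D'+A)\geq r_\Gamma(D+A)$ for all divisors $A$ on $G$.
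\item If $r\geq 0$, $g-d+r\geq 0$ and $\rho\geq 0$, then $G$ has a divisor of degree $d$ and rank at least $r$.
\item For each $r$, the least degree of a divisor of rank at least $r$ is the same on $G$, on $\Gamma$ and on every uniform subdivision of $G$.
\end{enumerate}
\end{thmC}

Thus both conjectures of Baker hold for these graphs in all ranks. The range in (ii) cannot be enlarged, since the class contains the generic chains of loops of Cools--Draisma--Payne--Robeva \cite{CDPR}.

\subsection*{Outline of the paper}

Section \ref{S:borrow} contains the proof of Theorem A, and Section \ref{S:range} deduces Theorem B from it. In Section \ref{S:round} we give a rounding criterion valid on every graph (Proposition \ref{P:round}) and verify it for graphs of hyperelliptic type.

\subsection*{Notations}

\begin{convention}
A \textbf{graph} is finite, connected and without loops, and may have multiple edges. A \textbf{cycle} is an oriented simple closed path, viewed as an element of $H_1(G,\Z)$. A \textbf{block} is a maximal connected subgraph with no cut vertex of its own.
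\end{convention}

\begin{convention}
To \textbf{borrow} at a vertex $v$ is to change a divisor by moving one chip to $v$ along each edge at $v$. Borrowings generate linear equivalence, written $\sim$.
\end{convention}

\begin{convention}
The \textbf{metric graph} $\Gamma$ of $G$ is obtained by giving each edge length one. The Baker--Norine ranks on $G$ and on $\Gamma$ are denoted by $r_G$ and $r_\Gamma$.
\end{convention}

\section{Subdivisors of the canonical divisor}\label{S:borrow}

This section proves Theorem A. We fix $G$ and $E$ as in its statement, we put $N:=2g-2$, and we order the vertices of $G$.

\subsection{The procedure}

Given $S\subseteq\{1,\ldots,N\}$, we define a deterministic procedure. Its state consists of a divisor $x$ and of a set $I$ of \emph{inspected} indices. At the start $x=-E$ and $I=\emptyset$. A vertex $v$ is \emph{exhausted} if $I$ contains every $i$ with $p_i=v$, so that vertices of valence two are always exhausted. Each step applies the first of the following rules that is applicable.
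\begin{enumerate}[(a)]
\item If $x$ is effective, stop.
\item If some exhausted vertex $v$ has $x(v)<0$, borrow at the first such vertex.
\item Take the first vertex $v$ with $x(v)<0$ and the least $i\notin I$ with $p_i=v$. Add $i$ to $I$. If $i\in S$, also add one chip to $x$ at $v$.
\end{enumerate}
We call a step of type (c) an \emph{inspection}. At all times we have
\begin{equation}\label{E:class}
x\sim D_{S\cap I}-E.
\end{equation}
Hence $D_S$ dominates $E$ if the procedure stops.

\begin{lemma}\label{L:all}
If the procedure does not stop, then every index is eventually inspected.
\end{lemma}
\begin{proof}
A coefficient $x(v)$ increases only when it is negative, and then by at most $\val(v)$. So $x(v)\leq\val(v)-1$ throughout. As $\deg x\geq -r$, the coefficients of $x$ are also bounded below.

There are at most $N$ inspections, so some vertex borrows infinitely often. Each of its neighbours must do the same, since otherwise the coefficient of that neighbour would tend to $-\infty$. By connectedness every vertex borrows, and only exhausted vertices can borrow.
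\end{proof}

\subsection{The lattice path}

Define the \emph{height} of a state to be
$$W:=|I\cap S|-|I\setminus S|.$$
It starts at $0$, changes by $\pm1$ at each inspection, and is not affected by borrowings.

\begin{prop}\label{P:height}
If the procedure does not stop, then $W\leq 2r-1$ at all times.
\end{prop}
\begin{proof}
It suffices to consider the state just after an inspection. Let $A$ be the set of vertices that have borrowed so far. Denote by $e(A)$ the number of edges with both ends in $A$, and by $\delta(A)$ the number with exactly one end in $A$.

Let $v\in A$. Just after its most recent borrowing we had $x(v)\leq \val(v)-1$. Being exhausted, $v$ has received nothing since then. It has lost at least one chip along each edge $vw$ such that $w$ has borrowed more recently than $v$. Each edge inside $A$ accounts for such a loss at one of its two ends. Since $\sum_{v\in A}\val(v)=2e(A)+\delta(A)$, we get
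\begin{equation}\label{E:inside}
\sum_{v\in A}x(v)\leq\sum_{v\in A}(\val(v)-1)-e(A)=\frac12\sum_{v\in A}(\val(v)-2)+\frac{\delta(A)}2.
\end{equation}

Now let $v\notin A$. Let $i(v)$ be the number of inspected indices at $v$ and let $m(v)$ be the number of edges from $v$ to $A$. The vertex $v$ has gained at most $i(v)$ chips and has lost at least $m(v)$. So $x(v)\leq i(v)-m(v)$, which we rewrite as
\begin{equation}\label{E:outside}
x(v)\leq\frac{i(v)-m(v)}2+\frac{x(v)}2.
\end{equation}

We have $\sum_{v\notin A}m(v)=\delta(A)$. Moreover $|I|=\sum_{v\in A}(\val(v)-2)+\sum_{v\notin A}i(v)$, because the vertices of $A$ are exhausted. Adding \eqref{E:inside} and all the inequalities \eqref{E:outside}, and using \eqref{E:class}, we obtain
$$|I\cap S|-r=\deg x\leq\frac{|I|}2+\frac12\sum_{v\notin A}x(v).$$
Equivalently,
\begin{equation}\label{E:height}
W\leq 2r+\sum_{v\notin A}x(v).
\end{equation}

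Every $v\notin A$ satisfies $x(v)\leq 0$, since $x(v)$ starts non-positive and increases only by one and only when it is negative. Every $v\in A$ satisfies $x(v)\geq0$, since otherwise rule (b) would have been applied in place of the inspection just made. As the procedure does not stop, $x$ has a negative coefficient, which must therefore lie outside $A$. The sum in \eqref{E:height} is thus at most $-1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $S$ be a subset of cardinality $d$ for which the procedure does not stop. By Lemma \ref{L:all} there are exactly $N$ inspections. The successive heights form a path with $d$ steps $+1$ and $N-d$ steps $-1$, which never reaches $2r$ by Proposition \ref{P:height}.

This path determines $S$. Indeed, its first $k$ steps determine which index is inspected next, and the following step tells whether that index is in $S$.

The path ends at height $2d-N\leq 2r$. By the reflection principle, the paths with this endpoint that do reach $2r$ correspond bijectively to the paths ending at $4r-(2d-N)$. These have $d-2r$ steps $-1$, so there are $\binom N{d-2r}$ of them. Hence the procedure fails to stop for at most $\binom Nd-\binom N{d-2r}$ subsets of cardinality $d$. For all the others, $D_S$ dominates $E$.
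\end{proof}

\section{The Brill--Noether range}\label{S:range}

We now estimate the proportion given by Theorem A and deduce Theorem B. We keep the notation and the hypotheses of the latter. They give $g=(r+1)(t+1)+\rho$ and $d=g-1+r-t$, so that
\begin{equation}\label{E:cliff}
d-2r=rt+\rho\geq 0\qquad\text{and}\qquad (2g-2)-d=(d-2r)+2t.
\end{equation}
In particular $2r\leq d\leq g-1+r$.

\begin{lemma}\label{L:ratio}
We have $\displaystyle\binom{2g-2}{d-2r}\geq\pi\binom{2g-2}{d}$.
\end{lemma}
\begin{proof}
Put $c:=rt+\rho$. By \eqref{E:cliff},
$$\binom{2g-2}{d}\Big/\binom{2g-2}{d-2r}=\prod_{j=1}^{2r}\frac{c+2t+j}{c+j}=\prod_{j=1}^{2r}\prod_{i=0}^{2t-1}\left(1+\frac1{c+j+i}\right).$$
There are $4rt$ factors on the right, and each is at most $\exp(1/(c+1))$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly $\pi>e^{-4}>1/55$. After contracting leaves repeatedly, we may assume that $G$ has none. Choose $S$ uniformly at random among the subsets of cardinality $d$. By Theorem A and Lemma \ref{L:ratio}, any fixed effective divisor $E$ of degree $r$ is dominated by $D_S$ with probability at least $\pi$.

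Part (i): averaging over $E$, the expected measure of the set dominated by $D_S$ is at least $\pi$. So some $S$ attains at least this value.

Part (ii): choose $m:=\lfloor 55\,r\log n\rfloor+1$ subsets independently. There are at most $n^r$ effective divisors of degree $r$. The probability that one of them is dominated by none of the $m$ divisors is at most $n^re^{-m/55}<1$.
\end{proof}

\begin{remark}
The order of the inspections depends on $E$. For this reason the argument does not produce one subset $S$ that works for every $E$.
\end{remark}

\section{Graphs of hyperelliptic type}\label{S:round}

This section proves Theorem C.

\subsection{A rounding criterion}

Let $G$ be any graph. Orient its edges and put $\Lambda:=H_1(G,\Z)$. Through the standard scalar product, a vector $y\in\R^{E(G)}$ defines a functional $\gamma\mapsto y(\gamma)$ on $\Lambda$. In this way $\Lambda$ embeds in $\Hom(\Lambda,\Z)$. Every element of $\Hom(\Lambda,\Z)$ comes from an integral vector, since $\Lambda$ is a direct summand of $\Z^{E(G)}$.

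A divisor of degree zero on $\Gamma$ is the boundary of a sum of paths. The signed lengths of these paths along the edges form a vector of $\R^{E(G)}$.

\begin{fact}\label{F:metric}
\noindent
\begin{enumerate}[(i)]
\item {\rm (Mikhalkin--Zharkov \cite{MZ}, Baker--Faber \cite{BF})} The above construction induces an isomorphism $\Pic^0(\Gamma)\cong\Hom(\Lambda,\R)/\Lambda$. The group $\Pic^0(G)$ injects into $\Pic^0(\Gamma)$, with image $\Hom(\Lambda,\Z)/\Lambda$.
\item {\rm (Hladk\'y--Kr\'al'--Norine \cite{HKN})} For a divisor $D$ on $G$ one has $r_G(D)=r_\Gamma(D)$.
\item {\rm (Baker \cite[Thm. 3.20]{Bak})} If $r\geq 0$, $g-d+r\geq0$ and $\rho\geq0$, then $\Gamma$ has a divisor of degree $d$ and rank at least $r$.
\end{enumerate}
\end{fact}

We say that $\xi'\in\Hom(\Lambda,\Z)$ is a \emph{rounding} of $\xi\in\Hom(\Lambda,\R)$ if $|\xi'(\gamma)-\xi(\gamma)|<1$ for every cycle $\gamma$.

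\begin{prop}\label{P:round}
Let $D$ be a divisor on $\Gamma$ and let $D_0$ be a divisor of the same degree on $G$. Suppose that $D-D_0$ is represented by a functional $\xi$ that has a rounding $\xi'$. Let $D'$ be a divisor on $G$ such that $D'-D_0$ is represented by $\xi'$. Then $r_G(D'+A)\geq r_\Gamma(D+A)$ for every divisor $A$ on $G$.
\end{prop}
\begin{proof}
Since $A$ may be replaced by $A-E$ for any effective $E$ on $G$, it suffices to prove the following: if $D+A$ is equivalent to an effective divisor $F$ on $\Gamma$, then $D'+A$ is equivalent to an effective divisor on $G$.

Two chips in the interior of one edge can be moved apart at equal speed until one of them reaches a vertex, and this preserves the class. So we may assume that each edge $e$ contains $u_e\in\{0,1\}$ chips of $F$ in its interior. For $y\in\R^{E(G)}$ with $0\leq y\leq u$, let $F(y)$ be the effective divisor obtained from $F$ by placing the chip of $e$, if there is one, at distance $y_e$ from the tail of $e$. Fix $y$ such that $F=F(y)$.

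The difference $F(y)-F(0)$ is represented by $y$, and $F(0)$ is a divisor on $G$. Hence $y-\xi$ is integral on $\Lambda$. We can therefore choose $z\in\Z^{E(G)}$ inducing the functional $y+\xi'-\xi$.

Let $\gamma$ be a cycle, and let $u^-(\gamma)$ be the sum of the $u_e$ over the edges that $\gamma$ traverses backwards. Then
$$z(\gamma)>y(\gamma)-1\geq-u^-(\gamma)-1.$$
The two outer terms are integers, so
\begin{equation}\label{E:nonneg}
z(\gamma)+u^-(\gamma)\geq0.
\end{equation}

Replace each edge $e$ by a forward arc of weight $z_e$ and a backward arc of weight $u_e-z_e$. These two arcs have total weight $u_e\geq0$. Every other directed cycle has non-negative weight by \eqref{E:nonneg}. So the least weight $f(v)$ of a directed path from a fixed vertex to $v$ is a well-defined integer, and for an edge $e$ from $v$ to $w$ we have
$$f(w)-f(v)\leq z_e,\qquad f(v)-f(w)\leq u_e-z_e.$$
Put $y'_e:=z_e-f(w)+f(v)$. Then $y'$ is integral, it satisfies $0\leq y'\leq u$, and it induces the same functional as $z$. Thus $F(y')$ is an effective divisor on $G$, and $F(y')-F$ is represented by $\xi'-\xi$. By Fact \ref{F:metric}(i), $F(y')\sim D'+A$ on $G$.
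\end{proof}

\subsection{Cycles in a graph of hyperelliptic type}

A \emph{network} is a graph with two terminals $v,w$ that is built from single edges by series and parallel compositions. A network without cycles is a path from $v$ to $w$.

\begin{fact}[Duffin \cite{Duf}]\label{F:duffin}
A block with at least one edge and without a $K_4$ minor is a network, and the ends of any of its edges may be taken as terminals.
\end{fact}

Call a network \emph{thin} if it can be built in such a way that, in each series composition, one of the two factors is a path.

\begin{lemma}\label{L:thin}
Let $P_0,\ldots,P_k$ be the simple paths from $v$ to $w$ in a thin network. They form a basis of the lattice of integral $1$-chains whose boundary is a multiple of $w-v$. Every cycle has the form $P_i-P_j$.
\end{lemma}
\begin{proof}
This is clear for a single edge. Composition in series with a path extends each $P_i$ by that path and creates no cycle, so it preserves both statements. In a parallel composition, the lattice is the direct sum of the two lattices and the set of paths is the union of the two sets. A cycle either lies in one factor or is the difference of two paths, one from each factor.
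\end{proof}

\begin{lemma}\label{L:block}
A block of positive genus in a graph of hyperelliptic type is a thin network, for a suitable choice of terminals.
\end{lemma}
\begin{proof}
Let $B$ be the block. It is a network by Fact \ref{F:duffin}. An innermost parallel composition provides two paths with the same ends $v,w$ whose interior vertices have valence two in $B$. Thinness is preserved by subdivision, so we may replace these paths by single edges $e,e'$.

Apply Fact \ref{F:duffin} to the edge $e$. Either $B$ consists of $e$ and $e'$, and we are done, or it is the parallel composition of $e$, $e'$ and a network $M$ with terminals $v,w$.

Suppose that some series composition in the construction of $M$ has two factors that both contain a cycle. By deletions and contractions, any network can be reduced to a single edge between its terminals. It follows that a network can be reduced to any network occurring in its construction, with terminals going to terminals. In particular, a network with a cycle can be reduced to two parallel edges between its terminals. So $M$ can be reduced to two pairs of parallel edges placed in series. Together with $e$ and $e'$ they form $L_3$, which is excluded. Hence $M$ is thin, and so is $B$.
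\end{proof}

\begin{proof}[Proof of Theorem C]
Part (i): by Proposition \ref{P:round}, it is enough to show that every $\xi\in\Hom(\Lambda,\R)$ has a rounding. The lattice $\Lambda$ is the direct sum of the lattices of the blocks, and each cycle lies in one block. So we may assume that $G$ is a block of positive genus. By Lemmas \ref{L:block} and \ref{L:thin}, the elements $P_i-P_0$ with $1\leq i\leq k$ form a basis of $\Lambda$. For $0\leq i\leq k$ put $a_i:=\xi(P_i-P_0)$, and define $\xi'(P_i-P_0):=\lfloor a_i\rfloor$. On a cycle $P_i-P_j$, the value of $\xi'-\xi$ is the difference of the fractional parts of $a_j$ and $a_i$, which lies in $(-1,1)$.

Part (ii) follows from part (i) and Fact \ref{F:metric}(iii).

Part (iii): the least degrees on $G$ and on $\Gamma$ agree by part (i) and Fact \ref{F:metric}(ii). A uniform subdivision of $G$ is again of hyperelliptic type, and its metric graph is a rescaling of $\Gamma$. So the same argument applies to it.
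\end{proof}

\begin{remark}
Roundings need not exist on $K_4$. Its three cycles of length four are linearly independent and, suitably oriented, add up to twice a triangle. Let $\xi$ take the values $1,0,0$ on them. A rounding of $\xi$ would take the same three values, and hence the value $1/2$ on the triangle. The examples of \cite{DSW} show that parts (i) and (iii) of Theorem C fail for general graphs.
\end{remark}

\end{document}
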